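# A Dictatorship Theorem for Auditable Allocation Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Participants in a centralized assignment can expose an incorrect outcome by pooling their reports and assignments. We ask which incentive compatible mechanisms can be audited in this way by small groups. If an anonymous, unanimous, and group strategy-proof mechanism can be audited by half of its participants, then it is a sequential dictatorship at almost every profile of priority scores. The threshold is tight up to an additive constant. We also study anonymous, efficient, and individually strategy-proof mechanisms that use only priority orders. Those that treat objects symmetrically need more than a quarter of the participants for an audit, and only serial dictatorships can be audited by pairs.

## 1 Introduction

A school district that adopts an assignment mechanism asks families for two kinds of trust. They should believe that honest reporting is in their interest, and that the announced rule was actually applied. Strategy-proofness addresses the first concern. For the second, Grigoryan and Möller (2024) propose the *auditability index*: the number of participants who must compare their reports and assignments, in the worst case, to prove that an outcome is wrong.

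With $N$ participants, Grigoryan and Möller find that the manipulable Immediate Acceptance mechanism has index $2$, whereas the strategy-proof Deferred Acceptance mechanism has index $N$. Their characterizations of index $2$ concern two particular families of mechanisms. This leaves a basic design question open. Is poor auditability a defect of familiar algorithms, or is it the price of good incentives?

We show that it is the price of good incentives, unless the designer is willing to let individuals choose one at a time. Consider any mechanism that ignores names, awards first choices when they do not conflict, and is group strategy-proof. It may use priority scores in any way. If its index is at most $N/2$, then it is a sequential dictatorship at almost every score profile, and a single function of the scores selects the first dictator (Theorem 1). If the mechanism uses only priority orders, then the first dictator is always the top individual, or always the bottom individual, at one fixed school. The conclusion fails at index $\lceil N/2\rceil+2$ (Proposition 1).

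We then weaken group strategy-proofness to strategy-proofness, and consider anonymous, efficient mechanisms that use only priority orders. If such a mechanism treats schools symmetrically, its index exceeds $N/4$ (Theorem 2). Immediate Acceptance satisfies every hypothesis here except strategy-proofness, so this property alone raises the best attainable index from $2$ to order $N$. Without symmetry across schools, index $2$ is attained exactly by the serial dictatorships that follow one school's priority order or its reverse (Theorem 3).

All three proofs study *duels*, in which two individuals want the same object and everyone else wants a different one. Auditability implies that a few bystanders suffice to certify the winner. We may therefore replace the other bystanders without changing the winner, and we use this freedom to assemble small markets in which the incentive constraints cannot hold.

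Section 2 discusses earlier work, and Section 3 sets up the model. Sections 4 and 5 treat group and individual strategy-proofness, and Section 6 concludes. The three theorems are proved in the Appendix.

## 2 Related Literature

The model and the index are due to Grigoryan and Möller (2024). They characterize index $2$ among mechanisms that run Deferred Acceptance on modified priorities, and among the hierarchical exchange mechanisms of Pápai (2000). We assume no algorithmic form, and Theorem 1 covers all indices up to $N/2$. We do impose anonymity, which their house allocation results do not.

Another literature asks whether a *single* participant can notice a deviation. Akbarpour and Li (2020) study credible auctions, and Sirguiado and Xie (2026) compare the credibility of school choice mechanisms. Closest in spirit is Möller (2026), who shows that stable or efficient strategy-proof mechanisms are transparent only if they are dictatorial. There, a participant observes her own report and the matching, and the authority deviates to another mechanism. Here half of the market may pool its private reports. Pycia and Ünver (2023) study a different auditability property, and Gonczarowski and Thomas (2024) measure verification in bits of communication.

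Our proofs use two substantial published theorems: that of Arrow (1963), and the description of group strategy-proof efficient mechanisms by Pycia and Ünver (2017). The latter enters only Theorem 1. We also borrow three ideas. Our witnesses are certificates in the sense of decision tree complexity, where it is standard that certificates for opposite answers must overlap (Buhrman and de Wolf, 2002). The same principle explains the bound of $(N+1)/2$ that Grigoryan and Möller obtain for anonymous binary voting. We count four-cycles as in Kővári, Sós, and Turán (1954). Finally, our small markets are related to the priority cycles of Ergin (2002) and the consistent rules of Ehlers and Klaus (2007). Consistency rules out any influence of bystanders on a duel, whereas auditability only limits it.

## 3 The Model

### 3.1 Preliminaries

There are sets $\mathcal I$ of individuals and $\mathcal O$ of objects, each of size $N\ge2$. A type $\theta_i=(P_i,r_i)$ consists of a strict ranking of $\mathcal O$ and a vector $r_i\in\mathbb R^{\mathcal O}$ of priority scores. Score vectors are **compatible** if no two of them agree in any coordinate. A problem $\theta=(P,r)$ is a type profile with compatible scores. An allocation is a bijection $\omega:\mathcal I\to\mathcal O$, and a mechanism $\varphi$ maps problems to allocations. We assume that $\varphi$ is Borel measurable in $r$.

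A deviation at $\theta$ is an allocation $\omega\ne\varphi(\theta)$. A group $I$ **detects** it if there is no problem $\theta'$ with $\theta'_I=\theta_I$ and $\varphi(\theta')(i)=\omega(i)$ for all $i\in I$.

**Definition 1.** The **auditability index** $\#\varphi$ is the least $k$ such that every deviation at every problem is detected by some group of at most $k$ individuals.

We consider the following properties. A mechanism is

- **anonymous** if permuting the individuals' types, scores included, permutes their assignments accordingly;
- **neutral** if relabeling the objects in all rankings and score vectors relabels the allocation accordingly;
- **ordinal** if it depends on $r$ only through the priority order at each object;
- **unanimous** if everyone receives her first choice whenever first choices are distinct;
- **efficient** if its outcome is always Pareto efficient for the reported rankings;
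- **strategy-proof** if nobody can gain by misreporting her ranking;
- **group strategy-proof** if no group can misreport its rankings so that some member gains and none loses.

Scores cannot be misreported. An individual *can obtain* an object if some ranking gives it to her, holding the other reports fixed. Under strategy-proofness she receives the best object that she can obtain.

Group strategy-proofness is equivalent to strategy-proofness together with *non-bossiness*: nobody can change the allocation through her ranking without changing her own object (Pápai, 2000). Changing one ranking at a time, we get *monotonicity*: the allocation is unchanged if, for each individual, the set of objects ranked above her assignment weakly shrinks. Hence a unanimous group strategy-proof mechanism is efficient. Indeed, if $\omega'$ dominated its outcome $\omega$, we could let each $i$ rank $\omega'(i)$ first, followed by $\omega(i)$ if different. Monotonicity would give $\omega$ and unanimity would give $\omega'$.

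For fixed $r$, we call $\varphi(\cdot,r)$ a **sequential dictatorship** if individuals take their favorite remaining objects one at a time, with each chooser determined by the assignments made so far. In particular, the first dictator does not depend on the rankings. It is a **serial dictatorship** if the whole order is fixed.

### 3.2 Duels and Witnesses

**Lemma 1.** *The following hold at any Pareto efficient allocation.*

1. *If $|S|$ individuals rank a set $S$ above all other objects, and the rest have distinct first choices outside $S$, then the rest receive their first choices.*
2. *If exactly two individuals rank $a$ first, and the rest have distinct first choices, then one of the two receives $a$.*

*Proof.* For part 1, call the two groups insiders and outsiders. Each outsider who lacks her first choice points to its holder. Each insider assigned outside $S$ points to an outsider assigned in $S$. For part 2, everyone who lacks her first choice points to its holder. If either conclusion fails, somebody points, and everyone who is pointed at also points. This gives an improving cycle. ∎

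For the rest of this section, let $\varphi$ be anonymous, efficient, and strategy-proof. By anonymity, we may name individuals by their score vectors. Vectors that appear in the same problem are always understood to be compatible.

A **background** on $K\subseteq\mathcal O$ is a family of types $z=(z_o)_{o\in K}$ in which $z_o$ ranks $o$ first. Fix a background on $\mathcal O\setminus S$. Add $|S|$ individuals who rank $S$ on top and the remaining objects in a fixed order. By Lemma 1 they share $S$. We call the resulting mechanism on $S$ a **submarket**. It inherits efficiency and the incentive properties of $\varphi$.

**Definition 2.** An **$(a,b)$-duel** consists of a background $z$ on $\mathcal O\setminus\{a,b\}$ and two contestants who rank $a$ first and $b$ second. The contestant who receives $a$ wins, and $b$ is the *fallback*. A set $K\subseteq\mathcal O\setminus\{a,b\}$ is a **witness** if the winner is the same in every background that agrees with $z$ on $K$.

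By Lemma 1 and strategy-proofness, the recipient of $a$ does not change when a contestant reorders the objects below $a$. We will often use the following consequence.

> **(D)** If exactly two individuals rank $a$ first and the rest have distinct first choices, then $a$ goes to the winner of the corresponding $(a,b)$-duel, where $b$ is the object that nobody ranks first.

Call a score profile $r$ **regular** if, in every duel with scores $r$, each group that detects the exchange of $a$ and $b$ contains both contestants.

**Lemma 2.** *Lebesgue almost every score profile is regular. If $\varphi$ is ordinal, every score profile is regular. At a regular profile, every duel has a witness of size at most $\#\varphi-2$. In particular, $\#\varphi\ge2$.*

*Proof.* Let $x$ beat $y$ in the background $z$. A group without $x$ does not detect the exchange, because $x$ might have ranked $b$ first. If a group without $y$ detects it, then $x$ wins the $(a,b)$-duel in the background $z$ against every opponent. Two compatible vectors cannot both have this property. So, given $(a,b,z)$, the vectors that have it lie in finitely many hyperplanes. Fubini's theorem gives the first assertion. (Here and below, sets defined by a Borel condition required for all values of some scores are co-analytic, and hence Lebesgue measurable.)

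If $\varphi$ is ordinal, applying an increasing bijection of $\mathbb R$ to each coordinate preserves regularity. The orbit of any profile under these maps is open, so every profile is regular.

Finally, take a detecting group of size at most $\#\varphi$ at a regular profile. The objects held by its members other than the contestants form a witness. ∎

## 4 Group Strategy-Proof Mechanisms

Our main result is the following.

**Theorem 1.** *Let $\varphi$ be anonymous, unanimous, and group strategy-proof, with $\#\varphi\le N/2$. Then,*

1. *for almost every $r$, the mechanism $\varphi(\cdot,r)$ is a sequential dictatorship;*
2. *there is a function $v:\mathbb R^{\mathcal O}\to[0,1]$ such that, for almost every $r$, the first dictator is the unique individual who maximizes $v(r_i)$;*
3. *if $\varphi$ is ordinal, then part 1 holds for every $r$, and there is an object $o^*$ such that the first dictator always has the highest priority at $o^*$, or always has the lowest.*

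To see the idea behind part 1, suppose that $x$ beats $y$ in an $(a,b)$-duel, while $y$ beats $x$ in the $(b,a)$-duel with the same background. We call this a **reversal**. We show that a mechanism without reversals is a sequential dictatorship.

If there is a reversal, the two witnesses involve at most $N-4$ bystanders, so two bystanders can be replaced freely. We replace them by a second individual who can play the role of $x$ and a second who can play the role of $y$. In the resulting four-person market, one pair always prevails at $a$ and the other always prevails at $b$. This is impossible, because the owner of a third object can trade it for an object that she is supposed to lose.

The threshold is tight up to an additive constant.

**Proposition 1.** *For every $N\ge4$, some anonymous, ordinal, efficient, and group strategy-proof mechanism has index at most $\lceil N/2\rceil+2$ and is not a sequential dictatorship at any score profile.*

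*Proof.* Number the individuals by decreasing priority at a fixed object. Let $m=\lfloor N/2\rfloor$ and fix an object $a$. Individuals $m$ and $m+1$ receive their first choices if these differ. A common first choice goes to $m$ if it is $a$, and to $m+1$ otherwise, and the loser takes her second choice. The others then choose in the order $m-1,\dots,1,m+2,\dots,N$. At each score profile this is a hierarchical exchange mechanism, so it is efficient and group strategy-proof (Pápai, 2000). Nobody always receives her first choice.

For positions $p<q$, say that $q$ has the stronger claim to $o$ if $q\le m+1$ and $(o,p)\ne(a,m)$. Otherwise $p$ has the stronger claim. The outcome is the only allocation in which no two individuals want to swap, and nobody envies an object held by someone with a weaker claim to it. Indeed, these conditions determine the objects of $m$ and $m+1$, and then those of the others in order.

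Two individuals who want to swap detect a deviation by themselves. If the second condition fails for $p<q$, we add individuals who certify the stronger claim.

- If $q\le m$, add those in positions greater than $m$.
- If $q=m+1$ and $(o,p)\ne(a,m)$, add all others in positions at least $m$. They certify that $q\le m+1$ and, when $p<m$, that $p\le q-2$.
- If $(o,p,q)=(a,m,m+1)$, add the $m-1$ individuals ahead of $p$.
- If $q\ge m+2$, add $m$ individuals other than $p$ who are ahead of $q$.

Each case adds at most $\lceil N/2\rceil$ individuals. ∎

If the individuals in this construction are numbered by name, the index falls to $2$. Anonymity is therefore essential. The next two examples, both with $N\ge3$, show that the conclusion cannot be strengthened to serial dictatorship and that part 1 needs non-bossiness.

**Example 1.** Individuals choose in order of priority at $o_1$ until a designated object $c$ is taken, and in order of priority at $o_2$ afterwards. The relative position of two individuals is determined by their scores and those of the holder of $c$. In any deviation, somebody envies an individual who comes later in the implied order. These two and the holder of $c$ detect it, so the index is at most $3$.

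**Example 2.** Individuals choose in order of priority at a fixed object, with one exception. Suppose that the $(N-2)$-th chooser takes $c$ and that her ranking ends with $c,a,b$, so that $a$ and $b$ remain. If the last two individuals both prefer $b$, then the last one receives it.

This mechanism is anonymous, ordinal, efficient, and strategy-proof, but it is not a sequential dictatorship. The exceptional case arises exactly when the holder of $c$ has such a ranking and precedes the holders of $a$ and $b$. Hence any deviation is detected either by the holders of $a,b,c$, or by some other pair in which the earlier individual envies the later one. The index is at most $3$.

## 5 Strategy-Proof Mechanisms

We now allow bossy mechanisms. Example 2 shows that bystanders can then affect the allocation in new ways. Nevertheless, symmetric treatment of objects forces an index of order $N$.

**Theorem 2.** *If $\varphi$ is anonymous, neutral, ordinal, efficient, and strategy-proof, then $\#\varphi>N/4$.*

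The proof considers contestants who each have the higher priority at about half of the objects. Neutrality lets us move two small witnesses onto disjoint sets of objects, so bystanders cannot affect such duels. We then show that every remaining rule for deciding them fails in some three-person submarket.

For index $2$, we obtain a complete characterization without neutrality.

**Theorem 3.** *Let $N\ge3$, and let $\varphi$ be anonymous, ordinal, efficient, and strategy-proof. Then $\#\varphi=2$ if and only if $\varphi$ is the serial dictatorship given by the priority order of one fixed object, or by its reverse.*

The theorems above concern efficient mechanisms. A short argument covers inefficient ones that offer a minimal priority guarantee. Say that $\varphi$ *respects top priorities* if an individual receives her first choice whenever she has the highest priority there. The proof uses the cyclic problem that Grigoryan and Möller (2024) apply to stable-dominating mechanisms.

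**Proposition 2.** *If $\varphi$ is unanimous and strategy-proof, and respects top priorities, then $\#\varphi=N$.*

*Proof.* With indices modulo $N$, let $i_n$ have the highest priority at $o_n$, rank $o_{n+1}$ first, and rank $o_n$ second. By unanimity, $\omega(i_n)=o_n$ is a deviation. Each $i_n$ can always obtain $o_n$. So if any one $i_m$ instead ranks $o_m$ first, she receives it, then $i_{m-1}$ receives $o_{m-1}$, and so on around the cycle. The outcome is $\omega$. Hence no group that omits $i_m$ detects the deviation. ∎

## 6 Concluding Remarks

The contrast between Immediate Acceptance and Deferred Acceptance reflects a general conflict between incentives and auditability. Under anonymity, unanimity, and group strategy-proofness, a designer who wants to avoid sequential dictatorship must accept that exposing some errors requires the records of a majority of participants. Other routes to accountability must supply evidence beyond individual reports and assignments.

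Some questions remain. We do not know whether an anonymous, efficient, strategy-proof mechanism with a small index must have a *first* dictator when it is bossy. We do not claim that the constant $1/4$ in Theorem 2 is optimal. Our results also concern unit capacities and the worst-case index. Schools with several seats require further work.

## A Omitted Proofs

### A.1 Auxiliary Results

In a market with individuals $x,y,w$ and objects $a,b,c$, we write rankings as words such as $abc$, and profiles in the order $(P_x,P_y,P_w)$.

**Lemma 3.** *Consider a strategy-proof mechanism for three individuals and three objects, restricted to the eight profiles in which everyone ranks $a$ first. There is an individual who never receives $a$, and whose ranking alone determines who does.*

*Proof.* Whether an individual receives $a$ does not depend on her own ranking. So the vertices of the cube of profiles are partitioned into four edges, each in the direction of the individual who receives $a$ on it. Consider the face where $i$ reports $abc$. It has four vertices, and edges in other directions cover an even number of them. Hence the number of edges in direction $i$ is even.

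It follows that some individual $w$ has no edge. Each face on which $P_w$ is fixed is then covered by two parallel edges, so the recipient is constant on it. ∎

**Lemma 4.** *Let $\succ$ order each compatible pair $x,y$ in exactly one way, depending only on the signs of the coordinates of $x-y$. If no compatible triple forms a cycle, then $\succ$ is the order of one coordinate or its reverse.*

*Proof.* Reversing $\succ$ if necessary, assume that $x\succ y$ when $x$ is higher in every coordinate. Regard the objects as voters and three individuals as alternatives. Then $\succ$ defines a social welfare function on strict rankings that satisfies the Pareto principle and independence of irrelevant alternatives. By Arrow's theorem, it has a dictator. ∎

Pycia and Ünver (2017) prove that every efficient group strategy-proof mechanism is a trading cycles mechanism. We need only the following description of the first round of such a mechanism.

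**Fact (Pycia and Ünver, 2017).** *Consider an efficient group strategy-proof mechanism for $n\ge4$ individuals and $n$ objects. Each object can be given a controller, who either owns or brokers it, so that:*

- *at most one object is brokered, and its broker controls no other object;*
- *an individual who ranks first an object that she owns receives it;*
- *if two individuals each rank first an object controlled by the other, both receive their first choices.*

### A.2 Proof of Theorem 1

We begin with two lemmas about mechanisms with fixed individuals and scores.

**Lemma 5.** *Consider an efficient group strategy-proof mechanism with objects $a,b,c,d$ and four individuals, divided into pairs $X$ and $Y$. It is impossible that, in duels between a member of $X$ and a member of $Y$, the former wins every $(a,b)$-duel and the latter wins every $(b,a)$-duel.*

*Proof.* Suppose otherwise. At least one of $c,d$ is owned, say $c$. By the symmetry between $(X,a)$ and $(Y,b)$, assume that its owner is $x\in X$. Let $j$ control $b$. Individual $x$ does not broker $b$, since she owns $c$. She does not own $b$, since she loses some $(b,a)$-duels. Thus $j\ne x$.

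Choose $y\in Y\setminus\{j\}$. Consider a $(b,a)$-duel between $x$ and $y$ in which $j$ ranks $c$ first and the fourth individual ranks $d$ first. By the Fact, applied to $x$ and $j$, individual $x$ receives $b$. This is a contradiction. ∎

**Lemma 6.** *An efficient group strategy-proof mechanism for $n$ individuals and $n$ objects that has no reversal is a sequential dictatorship.*

*Proof.* The case $n=1$ is trivial. Say that an individual is *entitled* to an object if she receives it whenever she ranks it first. We first show that every object, with at most one exception, has an entitled individual. For $n=2$ she is the winner of the duel for that object. For $n\ge4$ we use the Fact.

Let $n=3$ and fix $a$. By monotonicity, the bystander's lower ranking does not affect a duel. If the recipient in Lemma 3 is constant, then monotonicity makes her entitled to $a$. Otherwise, label the individuals so that, when all rank $a$ first, $x$ receives it if $P_w=abc$ and $y$ receives it if $P_w=acb$. We derive a contradiction.

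- At $(abc,abc,acb)$, individual $y$ receives $a$, and efficiency gives $b$ to $x$. By monotonicity, $y$ beats $x$ in the $(a,b)$-duel.
- At $(abc,abc,abc)$, individual $x$ receives $a$. By the previous point and monotonicity, $y$ does not receive $b$, so $w$ does. By monotonicity, $x$ beats $w$ in the $(a,b)$-duel, and $w$ beats $y$ in the $(b,c)$-duel.
- As there is no reversal, $w$ also beats $y$ in the $(c,b)$-duel. So at $(abc,cba,cba)$, individual $w$ receives $c$ and $y$ receives $b$.
- Against $P_x=abc$ and $P_y=cba$, individual $w$ can thus obtain $c$ but not $a$. At $(abc,cba,acb)$ she receives $c$, and by non-bossiness $y$ still receives $b$.

Against $P_x=abc$ and $P_w=acb$, individual $y$ can therefore obtain $a$, by the first point, but not $c$, by the last. So she receives $a$ at $(abc,cab,acb)$. She and the holder of $c$ then want to swap, which contradicts efficiency.

Now let $n\ge2$ be arbitrary. If different individuals were entitled to different objects, they would form a reversal. Hence one individual $i$ is entitled to all objects except possibly one, say $b$. For every $a\neq b$, she wins all her $(a,b)$-duels, and therefore all her $(b,a)$-duels. If she ever ranked $b$ first and received $a\ne b$, monotonicity would produce a $(b,a)$-duel that she loses. So $i$ always receives her first choice.

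Suppose that this choice is $a$. By monotonicity, the allocation is unchanged if $i$ uses a fixed ranking with $a$ on top and everyone else moves $a$ to the bottom. The rest of the allocation is thus given by a submarket that depends only on $a$. This submarket has no reversal, and induction completes the proof. ∎

Now let $\varphi$ satisfy the hypotheses of Theorem 1, and put $k=\#\varphi$. By Lemma 2, $k\ge2$, so $N\ge4$. Let $\mu$ be the standard Gaussian measure on $\mathbb R^{\mathcal O}$. It has the same null sets as Lebesgue measure.

**Step 1: Almost every score profile has no reversal.** Fix $a,b$, a set $K\subseteq\mathcal O\setminus\{a,b\}$ of size $N-4$, and a background $z$ on $K$. Let $E(a,b,z)$ be the set of pairs $(x,y)$, compatible with each other and with $z$, such that in every background extending $z$, individual $x$ wins the $(a,b)$-duel and $y$ wins the $(b,a)$-duel.

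We claim that $E=E(a,b,z)$ is null. Two applications of the Cauchy–Schwarz inequality give
$$
\mu^4\big\{(x,x',y,y'):\{x,x'\}\times\{y,y'\}\subseteq E\big\}\ \ge\ \big(\mu^2(E)\big)^4 .
$$
If the right side is positive, we can choose such a quadruple to be compatible. Its submarket on $\mathcal O\setminus K$ contradicts Lemma 5.

Suppose that a regular profile has a reversal. The two duels have witnesses whose union has size at most $2(k-2)\le N-4$. Enlarge this union to a set $K$ of size $N-4$. The contestants then lie in $E(a,b,z)$, where $z$ is the restriction of the background to $K$. There are finitely many choices of individuals, objects, and rankings, so by Fubini's theorem these profiles form a null set. Together with Lemmas 2 and 6, this proves part 1.

Call a finite set of at least $N$ compatible vectors **good** if each of its $N$-element subsets is regular and induces a sequential dictatorship. Almost every tuple of any fixed length at least $N$ is good. For a good set $S$ of size $N$, let $d(S)$ be its first dictator.

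**Step 2: Replacing one individual cannot move the dictatorship between two others.** Let $S$ and $S'=(S\setminus\{w\})\cup\{w'\}$ be distinct $N$-element subsets of a good set. Suppose that $x=d(S)$ and $y=d(S')$ are distinct and both lie in $S\cap S'$. Put $U=(S\cap S')\setminus\{x,y\}$, so that $|U|=N-3$.

Fix $a,b$, and for each other object fix a ranking with that object on top. A bijection $\pi:U\cup\{w\}\to\mathcal O\setminus\{a,b\}$ then defines a background in which $x$ beats $y$ in the $(a,b)$-duel. Choose a witness $K(\pi)$ of size at most $k-2$. Likewise, each bijection $\pi'$ from $U\cup\{w'\}$ defines a duel that $y$ wins, with a witness $K'(\pi')$ of size at most $k-2$.

Draw $\pi$ and $u\in U$ uniformly and independently. Define $\pi'(w')=\pi(u)$ and $\pi'(u)=\pi(w)$, and let $\pi'=\pi$ elsewhere. Then $\pi'$ and $u$ are also uniform and independent. Each of the events $\pi(u)\in K(\pi)$ and $\pi'(u)\in K'(\pi')$ has probability at most
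$$
\frac{k-2}{N-3}<\frac12 .
$$
Take a realization in which neither occurs.

Consider the background that omits $u$, places $w$ at $\pi(w)$ and $w'$ at $\pi(u)$, and otherwise follows $\pi$. It differs from the background of $\pi$ only at $\pi(u)$, so $x$ wins. It differs from the background of $\pi'$ only at $\pi'(u)$, so $y$ wins. This is a contradiction.

**Step 3: Every good set $T$ has a member $d(T)$ who is the first dictator in every $N$-element subset containing her.** Such a member is necessarily unique. We use induction on $n=|T|$, the case $n=N$ being clear.

Let $n\ge N+1\ge5$, and put $h(w)=d(T\setminus\{w\})$. For distinct $w,w'\in T$,
$$
h(w)=h(w'),\quad\text{or}\quad h(w)=w',\quad\text{or}\quad h(w')=w. \tag{1}
$$
For $n=N+1$ this is Step 2. For larger $n$, if the last two alternatives fail, then $h(w)$ and $h(w')$ both equal $d(T\setminus\{w,w'\})$.

By (1), at most $n$ unordered pairs have different values of $h$. Since $2(n-2)>n$, the level sets of $h$ cannot be grouped into two parts that each contain at least two individuals. Also, $h$ is not constant, because $h(w)\ne w$. So its level sets are a singleton $\{x\}$ and its complement. Applying (1) to $x$ and some $w\notin\{x,h(x)\}$ shows that $h$ equals $x$ on the complement. Every $N$-element subset containing $x$ lies in some $T\setminus\{w\}$ with $w\ne x$, so $d(T)=x$ has the required property.

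**Step 4: Proof of part 2.** Let $W_x$ be the Borel set of $(N-1)$-tuples $T$ such that $x$ always receives her first choice at the score profile $(x,T)$. Define $v(x)=\mu^{N-1}(W_x)$.

For almost every $N$-tuple $S$, the set $S\cup T$ is good for almost every $T$. Fix such an $S$, let $x=d(S)$, and let $y\in S$. Suppose that $S\cup T$ is good and $T\in W_y$. Then $d(S\cup T)$ is not in $T$. It therefore lies in $S$ and equals $x$, which gives $T\in W_x$. Thus
$$
W_y\subseteq W_x\quad\text{up to a null set}, \tag{2}
$$
and $v(y)\le v(x)$.

It remains to show that every level set $L$ of $v$ is null. Otherwise, by Fubini's theorem, we can choose a good set $S\subseteq L$ of size $N+1$ with two properties. First, (2) holds for each of its $N$-element subsets. Second, whenever distinct $x,y\in S$ satisfy $W_x=W_y$ up to a null set, the tuple $S\setminus\{x,y\}$ lies in both sets or in neither.

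Let $x=d(S)$. For every other $y\in S$, (2) and $v(x)=v(y)$ give $W_x=W_y$ up to a null set. Since $S\setminus\{x,y\}\in W_x$, it follows that $y=d(S\setminus\{x\})$. This cannot hold for all $y\ne x$.

**Step 5: Proof of part 3.** Let $\varphi$ be ordinal. Each profile of priority orders corresponds to an open set of scores, so every compatible set of at least $N$ vectors is good. Write $x\succ y$ if $x=d(S)$ for some $N$-element set containing both. By ordinality, this depends only on the signs of $x-y$. We check the other conditions of Lemma 4.

*At least one of $x\succ y$ and $y\succ x$ holds.* Consider the first dictator among $N$ distinct points on the line through $x$ and $y$. All differences between these points have the signs of $x-y$ or of $y-x$.

*At most one holds.* Suppose that $x=d(S)$ and $y=d(S')$, where both sets contain $x$ and $y$. Perturb the other members of $S'$ so that $S\cup S'$ is compatible. Then $d(S\cup S')$ lies in $S$ or $S'$, so it is $x$ or $y$. It therefore lies in both sets and equals both $x$ and $y$, a contradiction.

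*No triple forms a cycle.* Given compatible $x,y,w$, add $N-3$ compatible vectors $u$ with $x\succ u$. This is possible because such vectors fill an open orthant. The first dictator is not one of the added vectors, so one of $x,y,w$ is above the other two.

Lemma 4 now gives the object $o^*$. This completes the proof of Theorem 1. ∎

### A.3 Proof of Theorem 2

Say that some duels *follow* an order if the earlier contestant wins each of them.

**Lemma 7.** *In an efficient strategy-proof market with three individuals and three objects, none of the following patterns can hold for all rankings of the bystander.*

- **(A)** *In both the $(a,c)$-duels and the $(b,c)$-duels, $x$ beats $y$, $y$ beats $w$, and $w$ beats $x$.*
- **(B)** *Duels with fallback $b$ follow $x,y,w$, and duels with fallback $c$ follow $y,x,w$.*
- **(C)** *Duels for $a$ follow $x,y,w$, and duels for $b$ or $c$ follow $y,w,x$.*

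*Proof.* We use (D) throughout.

(A) At $(abc,abc,bca)$, individual $x$ receives $a$. Since $y$ can obtain $b$, she receives it. So $w$ cannot obtain $b$ when both others report $abc$. By cyclic symmetry, nobody can. But somebody receives $b$ at $(abc,abc,abc)$.

(B) Fix $P_x=abc$ and $P_y=acb$. If $w$ reports $cba$, then $x$ receives $a$ and $y$ can obtain $c$, so $w$ receives $b$. If $w$ reports $bca$, then $y$ receives $a$ and $x$ can obtain $b$, so $w$ receives $c$. Hence $w$ can manipulate.

(C) At $(bca,abc,abc)$, individual $y$ receives $a$, and $w$ can obtain $b$ and so receives it. At $(abc,abc,bca)$, individual $x$ receives $a$, and $y$ can obtain $b$ and so receives it. Thus neither $x$ nor $w$ can obtain $b$ when both others report $abc$. Hence $y$ receives $b$ at $(abc,abc,abc)$. By the symmetry between $b$ and $c$, she receives $c$ at $(acb,acb,acb)$.

At $(bac,acb,abc)$, individual $y$ receives $a$ and $w$ can obtain $b$, so $x$ receives her last choice $c$. She therefore also receives $c$ at $(acb,acb,abc)$. At $(acb,cab,abc)$, individual $x$ receives $a$, and efficiency gives $c$ to $y$. So at $(acb,acb,abc)$, individual $y$ can obtain $c$ but does not receive it, which means that she receives $a$. By symmetry she also receives $a$ at $(abc,abc,acb)$.

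Thus, when all three rank $a$ first, $y$ receives it exactly when $P_x\ne P_w$. This contradicts Lemma 3. ∎

Suppose now that $\varphi$ satisfies the hypotheses of Theorem 2 and that $k=\#\varphi\le N/4$. By Lemma 2, $N\ge8$.

The *signature* of an $(a,b)$-duel between $x$ and $y$ is $(s,t,m)$. Here $s$ and $t$ are the signs of $x_a-y_a$ and $x_b-y_b$, and $m$ is the number of other objects at which $x$ has the higher score. Let $M$ be the set of integers between $N/2-2$ and $N/2$, inclusive.

**Claim.** *If $m\in M$, the signature determines whether the first contestant wins.*

*Proof.* Take two duels with the same signature and opposite results, with witnesses $K,K'$ of size at most $k-2$. In each duel, the background objects fall into two classes, according to which contestant has the higher score. Each class has at least $N/2-2\ge2(k-2)$ members.

We can therefore relabel the objects of the second duel so that its contested object, fallback, and two classes match those of the first, while $K'$ becomes disjoint from $K$. Next apply an increasing bijection to each coordinate of the second duel, so that its contestants coincide with those of the first and the two backgrounds are compatible. By neutrality and ordinality, these operations preserve its result and its witness. A background that agrees with the first on $K$ and with the second on $K'$ now makes both contestants win. ∎

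For $m\in M$, let $F(s,t,m)$ be $1$ if the first contestant wins and $-1$ otherwise. Exchanging the contestants gives
$$
F(-s,-t,N-2-m)=-F(s,t,m). \tag{3}
$$

Fix $a,b,c$ and put $R=\mathcal O\setminus\{a,b,c\}$. Let $p,q,u$ be integers in $[0,N-3]$ with $N-3\le p+q+u\le2(N-3)$. Then there are scores on $R$ that put $x$ above $y$ at exactly $p$ objects, $y$ above $w$ at exactly $q$, and $w$ above $x$ at exactly $u$. To construct them, arrange $R$ on a circle and lay down consecutive arcs of lengths $p,q,u$. Each object is covered once or twice, so the three comparisons at that object do not form a cycle. The priorities at $a,b,c$ remain free.

**Case 1.** Suppose that $F$ depends on $m$. By (3), there are $t$ and $m,m+1\in M$ with $F(1,t,m)\ne F(1,t,m+1)$. Use the priority order $x,y,w$ at $a$ and $b$. At $c$, use the same order if $t=1$ and its reverse otherwise. Take $p=q=m-1$ and $u=N-3-m$. These values are admissible because $2\le m\le N/2-1$.

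In both the $(a,c)$-duels and the $(b,c)$-duels, the pairs $(x,y)$ and $(y,w)$ have signature $(1,t,m)$, while $(x,w)$ has signature $(1,t,m+1)$. Up to renaming individuals, the submarket on $\{a,b,c\}$ has pattern (A).

**Case 2.** Suppose that $F$ does not depend on $m$. By (3), it is one of $s,-s,t,-t$. Take $p=q=u=\lfloor(N-3)/2\rfloor$. Then every duel in the submarket on $\{a,b,c\}$ has $m\in M$, whatever the priorities at these three objects. If $F=\pm t$, choose those priorities to produce pattern (B). If $F=\pm s$, choose them to produce pattern (C).

Both cases contradict Lemma 7. This completes the proof of Theorem 2. ∎

### A.4 Proof of Theorem 3

We first prove the "if" direction. In any deviation from such a serial dictatorship, the first individual with a wrong object envies a later individual. These two detect the deviation. By Lemma 2, the index is exactly $2$.

For the "only if" direction, let $\#\varphi=2$. By Lemma 2, every duel has the empty witness. By ordinality, the result of an $(a,b)$-duel between $x$ and $y$ thus depends only on $a$, $b$, and the signs of $x-y$. We also have the following property.

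> **(E)** Suppose that in some problem $x$ and $y$ both rank $a$ first and $b$ second, $x$ receives $a$, and $y$ receives $b$. Then $x$ beats $y$ in the $(a,b)$-duel.

Indeed, keep their types and complete them to a duel. If $y$ won, then by regularity $\{x,y\}$ would have to detect the exchange. But the original problem explains what they observe.

**Step 1: Duels for each object follow a coordinate order.** Apply Lemma 3 to a submarket on $\{a,b,c\}$. There are two possibilities.

In the first, one individual $i$ receives $a$ at all eight profiles. Let $i$ and another individual $j$ report $abc$, and let the third report $acb$. Efficiency gives $b$ to $j$, so by (E), $i$ beats $j$ in the $(a,b)$-duel. The same holds with fallback $c$. Thus $i$ beats both others with either fallback.

In the second, $x$ receives $a$ when $P_w=abc$, and $y$ receives it when $P_w=acb$. Efficiency and (E), applied at $(abc,abc,acb)$ and $(abc,acb,abc)$, show that $y$ beats $x$ and $x$ beats $w$ in $(a,b)$-duels. Symmetrically, $x$ beats $y$ and $y$ beats $w$ in $(a,c)$-duels.

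Suppose that the three score vectors are collinear. For either fallback, duels then follow the order along the line or its reverse. The second possibility would put both $x$ and $y$ in the middle, so the first holds, and the two fallbacks give the same order. Every compatible pair belongs to a collinear triple. Hence the winner of a duel never depends on the fallback.

This rules out the second possibility for all triples, so duels for $a$ form no cycle on any triple. By Lemma 4, they follow an order $\succ_a$ given by one coordinate or its reverse.

**Step 2: These orders coincide.** If $\succ_a$ and $\succ_b$ differ, some collinear triple satisfies $x\succ_a y\succ_a w$ and $w\succ_b x$. Consider its submarket on $\{a,b,c\}$. At $(bac,acb,abc)$, by (D), $y$ receives $a$ and $w$ can obtain $b$. So $x$ receives $c$. But by Step 1, she would receive $a$ by ranking it first. This contradicts strategy-proofness.

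Write $\succ$ for the common order, and call $x$ *higher* than $y$ if $x\succ y$.

**Step 3: The mechanism is the serial dictatorship for $\succ$.** Call an assignment of two distinct objects to two types *possible* if it occurs at some problem. Since $\#\varphi=2$, an allocation is the true outcome whenever its restriction to every pair is possible. We make three observations.

(i) *If $x\succ y$ and $x$ ranks $a$ first, then giving $a$ to $x$ and any $b\ne a$ to $y$ is possible.* Add a background on $\mathcal O\setminus\{a,b\}$ of individuals higher than $y$. By (D), $y$ can obtain only $b$. Efficiency then gives everyone else her first choice.

(ii) *Nobody ever receives the first choice of a higher individual.* Suppose that $y$ receives $a$, the first choice of some $x\succ y$. By strategy-proofness, we may assume that $y$ also ranks $a$ first. Let $b$ be the object that $x$ then receives. Keep these two types, and replace the others by a background on $\mathcal O\setminus\{a,b\}$ of individuals higher than $x$.

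Give $a$ to $y$, $b$ to $x$, and their first choices to the others. The restriction to $\{x,y\}$ is possible by assumption, and the restriction to every other pair is possible by (i). So this is the true outcome, which contradicts (D).

(iii) *If $x\succ y$ and $x$ prefers $a$ to $b$, then giving $a$ to $x$ and $b$ to $y$ is possible.* Add a background on $\mathcal O\setminus\{a,b\}$ of individuals higher than $x$. By (ii), $x$ and $y$ share $a$ and $b$, whatever they report. By (ii) again, $x$ can obtain $a$ by ranking it first. Hence she receives $a$.

At any problem, nobody envies a lower individual in the serial dictatorship allocation for $\succ$. By (iii), its restriction to every pair is possible, so it is the outcome of $\varphi$. This completes the proof of Theorem 3. ∎
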